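\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\sgcf}[1]{\left\langle#1\right\rangle_{\mathrm{sG}}}

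\numberwithin{equation}{section}

\title[A short proof of the sine-Gordon OPEs for derivative fields]{A short proof of the operator product expansions of derivative fields in the sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karrila, Virtanen, and Webb determined the singular terms in the operator product expansions of $\partial\varphi$ and $\bar\partial\varphi$ in the finite volume sine-Gordon model with $\beta<4\pi$. We give a short, self-contained proof of their theorem, with the same hypotheses and conclusions. The main step is to differentiate a Wick ordered exponential with respect to the mollification scale and to integrate by parts in the Gaussian measure. This constructs the model and gives all the regularity that the expansions require. No series in the coupling constant, Onsager inequality, or enumeration of graphs is needed.
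\end{abstract}

\maketitle

{
  \hypersetup{linkcolor=black}
  \tableofcontents
}

\section{Introduction and main results}\label{sec:intro}

This section recalls what an operator product expansion is and how the sine-Gordon model is defined. It then states Theorem \ref{th:main}, which is due to Karrila, Virtanen, and Webb \cite{KVW}, and compares the present proof with earlier work.

\subsection{Operator product expansions}
Correlation functions of a quantum field theory are usually singular when two insertion points meet. An \emph{operator product expansion} (OPE), a notion going back to Wilson \cite{Wilson}, describes the singularity by expressing the product of the two fields through fields at a single point, with coefficients that do not depend on the other observables present. For the \emph{Gaussian free field} (GFF), such expansions follow from Wick's formula; see \cite{KM}. For instance, $\partial\varphi(x)\partial\varphi(y)$ equals $-\frac{1}{4\pi}(x-y)^{-2}$ up to a term that converges as $x\to y$, and $\partial\varphi(x)\bar\partial\varphi(y)$ has no singular term. Here we identify $\R^2$ with $\CC$, and $\partial,\bar\partial$ are the Wirtinger derivatives. Theorem \ref{th:main} describes how a cosine interaction changes these rules.

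\subsection{The finite volume sine-Gordon model}\label{sec:model}
We use the definitions of \cite{KVW}. Let $\Omega\subset\R^2$ be a bounded, connected, open set with smooth boundary, and let $\varphi$ be the GFF in $\Omega$ with zero boundary conditions (see Section \ref{sec:gff}). Fix a radial function $\rho\in C_c^\infty(B(0,1))$ with $\rho\geq0$ and $\int\rho=1$, and put $\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)$ and $\rho_{\epsilon,x}=\rho_\epsilon(\cdot-x)$. For $\epsilon<\dist(x,\partial\Omega)$, the regularized \emph{Wick ordered exponentials} are
\begin{equation}\label{eq:M}
M^\pm_\epsilon(x)=e^{\frac{\beta}{2}c_\rho}\,\epsilon^{-\frac{\beta}{4\pi}}\,e^{\pm i\sqrt\beta\varphi(\rho_{\epsilon,x})},\qquad M^\pm_\epsilon(h)=\int d^2x\,h(x)M^\pm_\epsilon(x).
\end{equation}
The constant is $c_\rho=\frac1{2\pi}\int d^2u\,d^2v\,\rho(u)\rho(v)\log|u-v|^{-1}$, but its value will play no role. We write $\wick{e^{\pm i\sqrt\beta\varphi}}(h)$, or briefly $M^\pm(h)$, for the limit of $M_\epsilon^\pm(h)$ as $\epsilon\to0$, and we set
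\[
\Cos=\tfrac12(M^++M^-),\qquad \Sin=\tfrac1{2i}(M^+-M^-).
\]
The symbols $\Cos_\epsilon$ and $\Sin_\epsilon$ are defined in the same way from $M^\pm_\epsilon$. For $\beta\in(0,4\pi)$, $\mu\in\R$, and a real valued $\psi\in C_c^\infty(\Omega)$, the \emph{sine-Gordon model} is the probability measure with expectation
\begin{equation}\label{eq:sG}
\sgcf{X}=\frac1Z\,\E\big[Xe^{\mu\Cos(\psi)}\big],\qquad Z=\E\big[e^{\mu\Cos(\psi)}\big].
\end{equation}
That the limits exist and that $Z$ is finite will be proved in Section \ref{sec:wick}.

As in \cite[Section 4.3]{KVW}, correlation functions of fields at points are integral kernels of the smeared ones. Write $\partial^+=\partial$ and $\partial^-=\bar\partial$. For $\sigma,\tau\in\{+,-\}$, the defining relations are
\begin{align}
\sgcf{M^\pm(h)\O}&=\int d^2x\,h(x)\sgcf{\wick{e^{\pm i\sqrt\beta\varphi(x)}}\,\O},\label{eq:ker1}\\
\sgcf{\partial^\sigma\varphi(h_1)\,\partial^\tau\varphi(h_2)\,\O}&=\int d^2x\,d^2y\,h_1(x)h_2(y)\sgcf{\partial^\sigma\varphi(x)\,\partial^\tau\varphi(y)\,\O},\label{eq:ker2}
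\end{align}
for all $h,h_1,h_2\in C_c^\infty(\Omega)$ such that $h_1$ and $h_2$ have disjoint supports. A continuous kernel is unique if it exists. The function $\sgcf{\wick{\cos(\sqrt\beta\varphi(x))}\,\O}$ is the average of the two kernels in \eqref{eq:ker1}.

\subsection{The main result}
The purpose of this article is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KVW}}]\label{th:main}
Let $\Omega$, $\beta\in(0,4\pi)$, $\mu\in\R$, and $\psi$ be as above, and let $\O=e^{i\varphi(f)}$ with $f\in C_c^\infty(\Omega)$.
\begin{enumerate}
\item The kernels in \eqref{eq:ker1} exist and are continuous on $\Omega$. The kernels in \eqref{eq:ker2} exist and are continuous on $\{(x,y)\in\Omega^2:x\neq y\}$.
\item Fix $y\in\Omega$, and write
\begin{equation}\label{eq:w}
w(y)=\psi(y)\sgcf{\wick{\cos(\sqrt\beta\varphi(y))}\,\O}.
\end{equation}
Each of the following expressions has a finite limit as $x\to y$:
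\begin{gather}
\sgcf{\partial\varphi(x)\partial\varphi(y)\O}+\frac{1}{4\pi}\frac{\sgcf{\O}}{(x-y)^2}-\frac{\mu\beta}{16\pi}\,\frac{\bar x-\bar y}{x-y}\,w(y),\label{eq:OPE1}\\
\sgcf{\bar\partial\varphi(x)\bar\partial\varphi(y)\O}+\frac{1}{4\pi}\frac{\sgcf{\O}}{(\bar x-\bar y)^2}-\frac{\mu\beta}{16\pi}\,\frac{x-y}{\bar x-\bar y}\,w(y),\label{eq:OPE2}\\
\sgcf{\partial\varphi(x)\bar\partial\varphi(y)\O}+\frac{\mu\beta}{8\pi}\,w(y)\log|x-y|^{-1}.\label{eq:OPE3}
\end{gather}
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{KVW}. It expands the correlation functions in powers of $\mu$, and bounds the resulting $n$-particle Coulomb gas integrals with zero, one, or two particles held fixed \cite[Propositions 3.4, 3.6, and 3.7]{KVW}. These bounds rest on Onsager inequalities, a count of nearest neighbor forests, and a case analysis of the positions of the fixed particles in a forest.

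We do not expand in $\mu$, and we use no information about the Coulomb gas. Our starting point is a formula for the $\epsilon$-derivative of $M^\pm_\epsilon(x)$ inside an expectation (Lemma \ref{le:scale}). The three bounds just mentioned are then replaced as follows.
\begin{itemize}
\item The formula gives a linear differential inequality for an exponential moment of $M^+_\epsilon(h)-M^+_\delta(h)$. This proves convergence and exponential integrability at once (Proposition \ref{pr:exp}).
\item The same formula shows that the regularized one-point function converges at a polynomial rate, so its limit is H\"older continuous (Proposition \ref{pr:vertex}).
\item The exponential moment bound involves only an $L^p$ norm of $h$ with $p<2$. The gradient of the Green's function is therefore an admissible test function, and no estimate with two fixed points is needed (Proposition \ref{pr:two}).
\end{itemize}
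Beyond the definition of the GFF, the tools are Gaussian integration by parts and the inequalities of H\"older and Young.

\begin{remark}\label{rem:main}
Several of the ideas used below have precedents, which we list here together with related results.
\begin{enumerate}
\item Finiteness of the partition function for $\beta<4\pi$ goes back to Fr\"ohlich \cite{Frohlich}. The approach through Onsager inequalities was developed in \cite{GunsonPanta,JSW}. The compact support of the function $\chi$ in Section \ref{sec:wick} is a form of Newton's theorem on radial charges, which also underlies those inequalities.
\item Differentiation in a continuous scale parameter was applied to this model by Brydges and Kennedy \cite{BK}. The closest precedent for Proposition \ref{pr:exp} is the martingale method of Lacoin, Rhodes, and Vargas \cite{LRV}, carried out in two dimensions in \cite{BRV}. Below the first threshold their martingale has a deterministically bounded bracket, and our power counting is the same. Lemma \ref{le:scale} lets us do this counting directly for \eqref{eq:M}. We thus need no white noise decomposition, no stochastic calculus, and no comparison between regularizations.
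\item Gubinelli and Paulovics \cite{GubPau} use flow equations and stochastic analysis to construct many local observables of the massive model on the plane for $\beta<6\pi$. They prove that the correlation functions are smooth at distinct points. Their observables come from approximate martingales with an integrable drift, and the convergence argument in Proposition \ref{pr:vertex} is an elementary relative of this idea. Renormalized products of derivative fields at one point were constructed by convergent perturbation theory in \cite{FC}.
\item Rewriting correlation functions by Gaussian integration by parts is standard in constructive field theory; see \cite{GJ}. Formula \eqref{eq:two} below is a resummed form of \cite[Lemma 4.4]{KVW}. The last step of our proof, which freezes $w$ at $y$ and evaluates two integrals over a disk, follows \cite[Section 5]{KVW}.
\item Some intermediate estimates of \cite{KVW} are sharper than ours: they give Lipschitz rather than H\"older continuity of the one-point function, and better moment growth for smooth test functions. Theorem \ref{th:main} neither asserts nor needs these refinements.
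\end{enumerate}
\end{remark}

Section \ref{sec:gff} fixes notation for the GFF. Section \ref{sec:wick} proves the derivative formula and the exponential moment bound. Item (1) of Theorem \ref{th:main} is proved in Section \ref{sec:sG}, and item (2) in Section \ref{sec:ope}.

\section{A review of the GFF and Gaussian integration by parts}\label{sec:gff}

This section collects the standard facts that we use; see e.g. \cite{Sheffield} for the construction of the GFF. Test functions may be complex valued unless we say otherwise. We write $(h,k)=\int hk$, with no complex conjugation, and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$.

\subsection{The free field and its covariance}
The Green's function of $-\Delta$ in $\Omega$ with zero boundary conditions has the form
\begin{equation}\label{eq:G}
G(x,y)=\frac1{2\pi}\log|x-y|^{-1}+g(x,y),
\end{equation}
where $g$ is symmetric and smooth on $\Omega^2$. The integral operator with this kernel is also denoted by $G$. It is bounded on $L^2(\Omega)$, it maps $C_c^\infty(\Omega)$ into $C^\infty(\Omega)$, and $G(-\Delta h)=h$ for $h\in C_c^\infty(\Omega)$. The GFF is the real, centered, Gaussian random element $\varphi$ of $\mathcal D'(\Omega)$ with $\E[\varphi(h_1)\varphi(h_2)]=(h_1,Gh_2)$. Its derivatives are $\partial^\sigma\varphi(h)=\varphi(-\partial^\sigma h)$.

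Put $N^+(u)=\frac{1}{4\pi u}$ and $N^-(u)=\frac1{4\pi\bar u}$. Differentiating \eqref{eq:G} gives
\begin{equation}\label{eq:kx}
k^\sigma_x(u):=\partial^\sigma_xG(x,u)=N^\sigma(u-x)+\partial_x^\sigma g(x,u).
\end{equation}
For $1\leq s<2$, the function $N^\sigma$ is locally in $L^s$, and translations are continuous in $L^s$. Hence, for every compact $K\subset\Omega$,
\begin{equation}\label{eq:kcont}
x\mapsto k_x^\sigma\quad\text{is continuous from $\Omega$ to $L^s(K)$},\qquad 1\leq s<2.
\end{equation}

\subsection{Integration by parts}
We call a measurable functional $F$ of the field \emph{regular} if the following holds for all real $k,l\in C^\infty(\Omega)$: the function $(s,t)\mapsto F(\varphi+sk+tl)$ is $C^2$, and its derivatives of orders $0$, $1$, and $2$ are bounded on $[-1,1]^2$ by a square integrable random variable. We write $D_kF=\frac{d}{ds}F(\varphi+sk)|_{s=0}$ for real $k$, and $D_k=D_{\Re k}+iD_{\Im k}$ for complex $k$. The next lemma is classical; its short proof is recalled in Appendix \ref{app:ibp}.

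\begin{lemma}\label{le:ibp}
If $F$ is regular and $h_1,h_2\in C_c^\infty(\Omega)$, then
\begin{align}
\E[\varphi(h_1)F]&=\E[D_{Gh_1}F],\label{eq:ibp1}\\
\E[\varphi(h_1)\varphi(h_2)F]&=(h_1,Gh_2)\,\E[F]+\E[D_{Gh_1}D_{Gh_2}F].\label{eq:ibp2}
\end{align}
\end{lemma}

We will apply the lemma only to smooth functions of finitely many of the variables \eqref{eq:M}, possibly multiplied by $\O$. These functionals are regular. Indeed, the variables \eqref{eq:M} and their derivatives in fixed directions are bounded uniformly in $\varphi$, while $\O$ has all moments and a shift of $\varphi$ multiplies it by a deterministic factor.

\section{Wick ordered exponentials and their exponential moments}\label{sec:wick}

In this section we compute the derivative of $M_\epsilon^\pm$ in $\epsilon$ and deduce the main estimate of the article. Since $\beta<4\pi$, we can fix exponents with
\begin{equation}\label{eq:exponents}
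a=\frac{\beta}{4\pi},\qquad a<\frac1r<1,\qquad \frac2p+\frac1r=2,\qquad \theta=\frac1r-a.
\end{equation}
Then $1<p<2$ and $\theta>0$. For a compact set $K\subset\Omega$, let $\epsilon_K=\min(1,\frac12\dist(K,\partial\Omega))$, and extend functions in $L^p(K)$ by zero. Constants $C$ may depend on $K$, on the exponents, and on $\Omega,\rho,\beta,\mu,\psi,f$, but not on the mollification scales or on any other test function. For example,
\begin{equation}\label{eq:trivial}
|M^\pm_\epsilon(x)|\leq C\epsilon^{-a}.
\end{equation}

\subsection{Differentiating in the mollification scale}
Writing $\rho(t)$ for the value of $\rho$ on the circle of radius $t$, define
\[
\chi(u)=-\int_{|u|}^\infty dt\,t\rho(t),\qquad \chi_\epsilon=\epsilon^{-1}\chi(\cdot/\epsilon),\qquad \chi_{\epsilon,x}=\chi_\epsilon(\cdot-x).
\]
Then $\nabla\chi(u)=u\rho(u)$, so $\chi\in C_c^\infty(B(0,1))$ and $\Delta\chi=2\rho+u\cdot\nabla\rho$. Moreover $\chi(0)=-\frac1{2\pi}$, so in polar coordinates $(\chi,\rho)=2\pi\int_0^\infty dt\,\chi(t)\chi'(t)=-\frac1{4\pi}$. By scaling,
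\begin{equation}\label{eq:chi}
\frac{d}{d\epsilon}\rho_\epsilon=-\Delta\chi_\epsilon,\qquad (\chi_\epsilon,\rho_\epsilon)=-\frac1{4\pi\epsilon},\qquad \|\chi_\epsilon\|_s=\epsilon^{\frac2s-1}\|\chi\|_s\quad(s\geq1).
\end{equation}
A dot will denote the derivative in $\epsilon$. From \eqref{eq:M} and \eqref{eq:chi},
\begin{equation}\label{eq:Mdot}
\dot M^\pm_\epsilon(x)=\Big(\pm i\sqrt\beta\,\varphi(-\Delta\chi_{\epsilon,x})-\frac a\epsilon\Big)M_\epsilon^\pm(x).
\end{equation}
This is a continuous function of $(\epsilon,x)\in(0,\epsilon_K]\times K$ with values in $L^2(\P)$, which justifies the exchanges of $\epsilon$-derivatives, $x$-integrals, and expectations below.

\begin{lemma}\label{le:scale}
If $F$ is regular, $x\in K$, and $0<\epsilon\leq\epsilon_K$, then
\[
\E\big[\dot M^\pm_\epsilon(x)F\big]=\pm i\sqrt\beta\;\E\big[M^\pm_\epsilon(x)\,D_{\chi_{\epsilon,x}}F\big].
\]
\end{lemma}

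\begin{proof}
We have $G(-\Delta\chi_{\epsilon,x})=\chi_{\epsilon,x}$ and $D_{\chi_{\epsilon,x}}M^\pm_\epsilon(x)=\pm i\sqrt\beta\,(\chi_\epsilon,\rho_\epsilon)M^\pm_\epsilon(x)$. Insert \eqref{eq:Mdot} and apply \eqref{eq:ibp1} to the functional $M_\epsilon^\pm(x)F$. This gives
\[
\E\big[\dot M^\pm_\epsilon(x)F\big]=\pm i\sqrt\beta\;\E\big[M^\pm_\epsilon(x)D_{\chi_{\epsilon,x}}F\big]-\Big(\beta\,(\chi_\epsilon,\rho_\epsilon)+\frac a\epsilon\Big)\E\big[M^\pm_\epsilon(x)F\big].
\]
The last term vanishes by \eqref{eq:chi}.
\end{proof}

\subsection{The exponential moment bound}
The direction $\chi_{\epsilon,x}$ in Lemma \ref{le:scale} is supported in a disk of radius $\epsilon$. When $a<1$, the small area of this disk compensates for two uses of the crude bound \eqref{eq:trivial}.

\begin{proposition}\label{pr:exp}
For $h\in L^p(K)$ and $0<\epsilon\leq\delta\leq\epsilon_K$,
\[
\E\exp\Big(\Re\big(M^+_\epsilon(h)-M^+_\delta(h)\big)\Big)\leq\exp\big(C\delta^{2\theta}\|h\|_p^2\big).
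\]
\end{proposition}

\begin{proof}
Fix $\delta$. For $0<\epsilon\leq\delta$, put $X_\epsilon=\Re(M^+_\epsilon(h)-M^+_\delta(h))$ and $\Phi(\epsilon)=\E[e^{X_\epsilon}]\in(0,\infty)$. Lemma \ref{le:scale} with $F=e^{X_\epsilon}$ gives
\[
\dot\Phi(\epsilon)=\Re\Big(i\sqrt\beta\int d^2x\,h(x)\,\E\big[M^+_\epsilon(x)\,e^{X_\epsilon}D_{\chi_{\epsilon,x}}X_\epsilon\big]\Big).
\]
For $\eta\in\{\epsilon,\delta\}$ and $y\in K$ we have
\[
D_{\chi_{\epsilon,x}}M^+_\eta(y)=i\sqrt\beta\,(\rho_\eta*\chi_\epsilon)(y-x)\,M_\eta^+(y),\qquad |M^+_\eta(y)|\leq C\epsilon^{-a}.
\]
With $Q=(\rho_\epsilon+\rho_\delta)*|\chi_\epsilon|$, it follows that
\[
|\dot\Phi(\epsilon)|\leq C\epsilon^{-2a}\,\Phi(\epsilon)\int d^2x\,d^2y\,|h(x)|\,Q(y-x)\,|h(y)|.
\]
Since $\frac2p+\frac1r=2$, Young's convolution inequality bounds the integral by $\|h\|_p^2\|Q\|_r$. Also $\|Q\|_r\leq2\|\chi_\epsilon\|_r\leq C\epsilon^{\frac2r-1}$. Therefore
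\[
\Big|\frac{d}{d\epsilon}\log\Phi(\epsilon)\Big|\leq C\epsilon^{2\theta-1}\|h\|_p^2.
\]
As $\theta>0$ and $\Phi(\delta)=1$, integrating from $\epsilon$ to $\delta$ proves the claim.
\end{proof}

\begin{corollary}\label{co:conv}
Let $h\in L^p(K)$ and $1\leq q<\infty$. As $\epsilon\to0$, the variables $M^\pm_\epsilon(h)$ converge in $L^q(\P)$ to limits $M^\pm(h)$, and $e^{\Re M^+_\epsilon(h)}\to e^{\Re M^+(h)}$ in $L^q(\P)$. Moreover,
\begin{equation}\label{eq:Lq}
\|M^\pm(h)\|_{L^q(\P)}\leq\sup_{0<\epsilon\leq\epsilon_K}\|M^\pm_\epsilon(h)\|_{L^q(\P)}\leq C\|h\|_p.
\end{equation}
\end{corollary}

\begin{proof}
Since $M^-_\epsilon(h)=\overline{M^+_\epsilon(\bar h)}$, it suffices to treat $M^+$, and we may assume $\|h\|_p>0$. Apply Proposition \ref{pr:exp} to $\omega h/(\delta^\theta\|h\|_p)$ for $\omega\in\{\pm1,\pm i\}$. As $|z|^q\leq C\sum_\omega e^{\Re(\omega z)}$ for all $z\in\CC$, we obtain
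\[
\|M^+_\epsilon(h)-M^+_\delta(h)\|_{L^q(\P)}\leq C\delta^\theta\|h\|_p,\qquad 0<\epsilon\leq\delta\leq\epsilon_K.
\]
This proves convergence. For $\delta=\epsilon_K$ we have the deterministic bound $|M^+_\delta(h)|\leq C\|h\|_p$, and \eqref{eq:Lq} follows. With the same $\delta$, Proposition \ref{pr:exp} applied to $2qh$ shows that $e^{\Re M^+_\epsilon(h)}$ is bounded in $L^{2q}(\P)$. It converges in probability, and hence in $L^q(\P)$.
\end{proof}

\section{The correlation functions of the sine-Gordon model}\label{sec:sG}

This section proves item (1) of Theorem \ref{th:main}, and gives an exact formula for the correlation functions of two derivative fields.

\subsection{The weight and its derivatives}
Since $\mu\Cos(\psi)=\Re M^+(\mu\psi)$, Corollary \ref{co:conv} shows that $0<Z<\infty$, so the model \eqref{eq:sG} is well defined. Put
\[
W=Z^{-1}\O\,e^{\mu\Cos(\psi)},\qquad W_\delta=Z^{-1}\O\,e^{\mu\Cos_\delta(\psi)}.
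\]
Then $\sgcf{X\O}=\E[XW]$, the functional $W_\delta$ is regular for small $\delta>0$, and $W_\delta\to W$ in $L^q(\P)$ for every $q<\infty$. Let $K_0=\supp f\cup\supp\psi$, and define a linear map $A$ on $L^p(K_0)$ by
\[
A(k)=i(f,k)-\mu\sqrt\beta\,\Sin(\psi k).
\]
By \eqref{eq:Lq},
\begin{equation}\label{eq:A}
\|A(k)\|_{L^q(\P)}\leq C\|k\|_{L^p(K_0)},\qquad 1\leq q<\infty.
\end{equation}

For $k,l\in C^\infty(\Omega)$, the chain rule gives $D_kW_\delta=A_\delta(k)W_\delta$, where
\[
A_\delta(k)=i(f,k)-\mu\sqrt\beta\,\Sin_\delta\big(\psi\,(\rho_\delta*k)\big),\qquad D_lA_\delta(k)=-\mu\beta\,\Cos_\delta\big(\psi\,(\rho_\delta*k)(\rho_\delta*l)\big).
\]
As $\delta\to0$, we have $\rho_\delta*k\to k$ and $\rho_\delta*l\to l$ uniformly on $K_0$. Corollary \ref{co:conv}, including the uniform bound \eqref{eq:Lq}, and H\"older's inequality therefore yield
\begin{equation}\label{eq:DW}
D_kW_\delta\to A(k)W,\qquad D_kD_lW_\delta\to\big(A(k)A(l)-\mu\beta\Cos(\psi kl)\big)W\qquad\text{in }L^1(\P).
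\end{equation}

\subsection{The correlation function of one Wick ordered exponential}
We now use Lemma \ref{le:scale} for the second time.

\begin{proposition}\label{pr:vertex}
The kernels in \eqref{eq:ker1} exist and are locally H\"older continuous on $\Omega$, with exponent $\gamma=(1-a)/3$.
\end{proposition}

\begin{proof}
Fix a sign and a compact set $K\subset\Omega$. For $x\in K$ and $0<\epsilon\leq\epsilon_K$, let $v_\epsilon(x)=\E[M^\pm_\epsilon(x)W]$. Apply Lemma \ref{le:scale} to $F=W_\delta$ and let $\delta\to0$. By \eqref{eq:DW},
\[
\dot v_\epsilon(x)=\pm i\sqrt\beta\;\E\big[M^\pm_\epsilon(x)A(\chi_{\epsilon,x})W\big].
\]
Since $p<2$, \eqref{eq:chi} gives $\|\chi_\epsilon\|_p\leq C$. Thus \eqref{eq:trivial}, \eqref{eq:A}, and the Cauchy--Schwarz inequality imply $|\dot v_\epsilon(x)|\leq C\epsilon^{-a}$. As $a<1$, the limit $v(x)=\lim_{\epsilon\to0}v_\epsilon(x)$ exists, and
\[
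|v(x)-v_\epsilon(x)|\leq C\epsilon^{1-a},\qquad x\in K.
\]
The set $K$ was arbitrary, so $v$ is defined on $\Omega$. Letting $\epsilon\to0$ in $(h,v_\epsilon)=\E[M_\epsilon^\pm(h)W]$ shows that $v$ is the kernel in \eqref{eq:ker1}.

Because $t\mapsto e^{it}$ is Lipschitz on $\R$ and $G$ is bounded on $L^2(\Omega)$, we also have, for $x,y\in K$,
\[
|v_\epsilon(x)-v_\epsilon(y)|\leq C\epsilon^{-a}\|\varphi(\rho_{\epsilon,x}-\rho_{\epsilon,y})\|_{L^2(\P)}\leq C\epsilon^{-a}\|\rho_{\epsilon,x}-\rho_{\epsilon,y}\|_2\leq C\epsilon^{-a-2}|x-y|.
\]
If $0<|x-y|\leq\epsilon_K^3$, choosing $\epsilon=|x-y|^{1/3}$ in the last two displays gives $|v(x)-v(y)|\leq C|x-y|^\gamma$.
\end{proof}

In particular, the function $w$ defined by \eqref{eq:w} is $\gamma$-H\"older continuous and supported in $K_0$.

\subsection{The correlation functions of two derivative fields}
Recall the functions $k_x^\sigma$ from \eqref{eq:kx}. They lie in $L^p(K_0)$ because $p<2$, so $A(k_x^\sigma)$ is a well defined random variable.

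\begin{proposition}\label{pr:two}
The kernel in \eqref{eq:ker2} exists, and for $x\neq y$ it is given by
\begin{equation}\label{eq:two}
\begin{split}
\sgcf{\partial^\sigma\varphi(x)\,\partial^\tau\varphi(y)\,\O}&=\partial^\sigma_x\partial_y^\tau G(x,y)\sgcf{\O}+\sgcf{A(k_x^\sigma)A(k_y^\tau)\,\O}\\
&\quad-\mu\beta\int d^2u\,w(u)k_x^\sigma(u)k_y^\tau(u).
\end{split}
\end{equation}
The second term on the right is continuous on all of $\Omega^2$. The other two are continuous for $x\neq y$.
\end{proposition}

\begin{proof}
We begin with continuity, which is clear for the first term. By \eqref{eq:A} and H\"older's inequality, $(k,l)\mapsto\E[A(k)A(l)W]$ is a bounded bilinear form on $L^p(K_0)$. The second term is thus continuous on $\Omega^2$ by \eqref{eq:kcont}. For the third, let $(x,y)$ vary near $(x_0,y_0)$, where $x_0\neq y_0$, and split $K_0$ into the points closer to $x_0$ than to $y_0$ and the rest. On the first part, $k_x^\sigma$ varies continuously in $L^1$ and $k_y^\tau$ varies continuously in $L^\infty$. On the second part the roles are reversed. So $(x,y)\mapsto k^\sigma_xk^\tau_y\in L^1(K_0)$ is continuous for $x\neq y$, which suffices since $w$ is bounded.

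Now let $h_1,h_2\in C_c^\infty(\Omega)$ have disjoint supports, and consider the smooth functions
\[
k=G(-\partial^\sigma h_1)=\int d^2x\,h_1(x)k_x^\sigma,\qquad l=G(-\partial^\tau h_2)=\int d^2y\,h_2(y)k_y^\tau.
\]
By \eqref{eq:kcont}, these integrals also converge as Riemann integrals in $L^p(K_0)$. Apply \eqref{eq:ibp2} to $W_\delta$, with test functions $-\partial^\sigma h_1$ and $-\partial^\tau h_2$, and let $\delta\to0$. By \eqref{eq:DW} and Proposition \ref{pr:vertex},
\[
\sgcf{\partial^\sigma\varphi(h_1)\,\partial^\tau\varphi(h_2)\,\O}=(\partial^\sigma h_1,G\partial^\tau h_2)\sgcf{\O}+\sgcf{A(k)A(l)\,\O}-\mu\beta\,(w,kl).
\]
Each term on the right is the integral of the corresponding term of \eqref{eq:two} against $h_1(x)h_2(y)$. For the first, this is ordinary integration by parts, since the supports are disjoint. For the second, it holds because a bounded bilinear form commutes with the two Riemann integrals. For the third, it is Fubini's theorem, since $\|k_x^\sigma k_y^\tau\|_{L^1(K_0)}$ is bounded on $\supp h_1\times\supp h_2$.
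\end{proof}

\section{The singular terms -- Proof of Theorem \ref{th:main}}\label{sec:ope}

It remains to read off the behavior of \eqref{eq:two} near the diagonal. This step is deterministic.

\begin{proof}[Proof of Theorem \ref{th:main}]
Item (1) is contained in Propositions \ref{pr:vertex} and \ref{pr:two}. For item (2), fix $y\in\Omega$. We write $\sim$ between two functions of $x$ if their difference has a finite limit as $x\to y$. The second term of \eqref{eq:two} has such a limit. For the first term, \eqref{eq:G} gives
\begin{equation}\label{eq:first}
\partial_x\partial_yG(x,y)\sim-\frac1{4\pi(x-y)^2},\qquad \bar\partial_x\bar\partial_yG(x,y)\sim-\frac1{4\pi(\bar x-\bar y)^2},\qquad \partial_x\bar\partial_yG(x,y)\sim0.
\end{equation}

For the third term, choose a closed disk $B\subset\Omega$ with center $y$ and radius $R$, and define $m$ by
\[
w(u)k_y^\tau(u)=w(y)\mathbf 1_B(u)N^\tau(u-y)+m(u).
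\]
The function $m$ is supported in $K_0\cup B$. By \eqref{eq:kx} and the H\"older continuity of $w$, it is bounded by a multiple of $|u-y|^{\gamma-1}$. Hence $m\in L^q$ for some $q>2$. The conjugate exponent is less than $2$, so $x\mapsto(k_x^\sigma,m)$ is continuous by \eqref{eq:kcont}. The function $x\mapsto\int_Bd^2u\,\partial_x^\sigma g(x,u)N^\tau(u-y)$ is continuous as well. With $z=x-y$, we conclude that
\begin{equation}\label{eq:third}
\int d^2u\,w(u)k_x^\sigma(u)k_y^\tau(u)\sim w(y)J^{\sigma\tau}(z),\qquad J^{\sigma\tau}(z):=\int_{|u|<R}d^2u\,N^\sigma(u-z)N^\tau(u).
\end{equation}

Let $0<|z|<R$. Expanding $(u-z)^{-1}$ in a geometric series shows that, for $t\neq|z|$, the averages of $\frac1{(u-z)u}$ and $\frac1{(u-z)\bar u}$ over the circle $|u|=t$ are $-z^{-2}\mathbf 1_{t<|z|}$ and $t^{-2}\mathbf 1_{t>|z|}$, respectively. Integrating against $2\pi t\,dt$ over $(0,R)$ and dividing by $16\pi^2$, we get
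\[
J^{++}(z)=-\frac1{16\pi}\frac{\bar z}{z},\qquad J^{--}(z)=\overline{J^{++}(z)}=-\frac1{16\pi}\frac{z}{\bar z},\qquad J^{+-}(z)=\frac1{8\pi}\log\frac R{|z|}.
\]
Inserting \eqref{eq:first} and \eqref{eq:third} into \eqref{eq:two} now shows that \eqref{eq:OPE1}, \eqref{eq:OPE2}, and \eqref{eq:OPE3} have finite limits as $x\to y$.
\end{proof}

\appendix

\section{Proof of the integration by parts formulas}\label{app:ibp}

We recall how Lemma \ref{le:ibp} follows from the Cameron--Martin formula.

\begin{proof}[Proof of Lemma \ref{le:ibp}]
For real $h\in C_c^\infty(\Omega)$ and square integrable $F$, the Cameron--Martin formula reads
\[
\E\big[e^{\varphi(h)}F(\varphi)\big]=e^{\frac12(h,Gh)}\,\E\big[F(\varphi+Gh)\big].
\]
Indeed, each side integrates $F$ against a finite measure on $\mathcal D'(\Omega)$. For $F=e^{i\varphi(\eta)}$ with real $\eta\in C_c^\infty(\Omega)$, both sides equal $\exp\big(\frac12(h+i\eta,G(h+i\eta))\big)$, so the two measures coincide.

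By splitting into real and imaginary parts, we may assume that $h_1$ and $h_2$ are real. Take $h=sh_1+th_2$, and apply $\frac{\partial}{\partial s}$, respectively $\frac{\partial^2}{\partial s\,\partial t}$, at $s=t=0$. We may differentiate under the expectation on the left because Gaussian variables have all exponential moments, and on the right because $F$ is regular. The results are \eqref{eq:ibp1} and \eqref{eq:ibp2}.
\end{proof}

\end{document}
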